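# A subquadratic mixing time for word measures on compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a nontrivial word of length $\ell$ and let $G$ be a compact connected simple Lie group of large rank. Avni, Glazer, Keevash and Lifshitz proved that a product of $O(\ell^2)$ independent random values of $w$ is almost uniform on $G$ in the $L^\infty$ norm, and asked for the true dependence on $\ell$. We show that it is not quadratic: $O(\ell^{7/4})$ values suffice, for every word. The main step is a large deviation estimate for the trace of $w$, with rate $\ell^{-3/2}$ in place of the rate $\ell^{-2}$ given by concentration of measure. It is proved by computing a Gram determinant in two ways, along the word and along an ordering of the free group. The linear bound suggested by power words is not reached.

## 1. Introduction and statement of results

Let $G$ be a compact connected simple Lie group and let $w$ be a nontrivial reduced word of length $\ell$ in a free group $F$. Substituting independent Haar random elements of $G$ for the generators gives a random element of $G$, whose law $\mu_w$ is the *word measure*. The probabilistic Waring problem asks how large $k$ must be for the convolution power $\mu_w^{*k}$ to be close to Haar measure.

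For the $L^\infty$ distance between densities, it was shown in [AGKL, Theorem 1.1] that $k=O(\ell^2)$ suffices when the rank of $G$ is large. The word $x^\ell$ requires $k\geq c\ell$. The order of growth in $\ell$ is left open in [AGKL, Remark 1.2], where it is asked whether the quadratic bound can be made linear.

In this paper we lower the exponent from $2$ to $7/4$, for all words. We do not prove the linear bound. We do prove the corresponding linear estimate for every Fourier coefficient of $\mu_w$ outside an explicit window of dimensions.

### 1.1 Notation

A simple group of large rank is a quotient of $\mathrm{SU}_N$, $\mathrm{Sp}_N$ ($N$ even) or $\mathrm{Spin}_N$. Our results pass to quotients, so we assume $G$ is one of these three. The trace $\operatorname{Tr} g$ and the eigenvalues of $g\in G$ are taken in the natural $N$-dimensional representation, and $\operatorname{tr}=\operatorname{Tr}/N$. We write $w$ also for the random element of $G$ defined by the word.

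The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. "For large $N$" means for all $N$ beyond a bound depending only on $w$.

### 1.2 Mixing times and Fourier coefficients

**Theorem 1.1.** *Let $k\geq C\ell^{7/4}$. For large $N$ the measure $\mu_w^{*k}$ has a continuous density, and this density tends to $1$ uniformly as $N\to\infty$.*

This follows from a bound on the Fourier coefficients of $\mu_w$.

**Theorem 1.2.** *For large $N$, every irreducible character $\chi$ of $G$, of degree $\chi(1)=\exp(DN^2)$, satisfies*
$$\mathbb E\,|\chi(w)|\leq\chi(1)^{1-c\gamma},\qquad
\gamma=\begin{cases}
1& D\leq \ell^{-C},\\
\ell^{-3/2}& \ell^{-C}\le D\leq 1,\\
\ell^{-3/2}D^{-1}& 1\leq D\leq \ell^{1/4},\\
\ell^{-2}D& \ell^{1/4}\leq D\leq \ell,\\
\ell^{-1}& \ell\leq D.
\end{cases}$$
*In all cases $\gamma\geq\ell^{-7/4}$.*

### 1.3 Large traces

The function $\operatorname{Tr}w$ has Lipschitz constant $\ell\sqrt N$. Concentration of measure therefore bounds $\mathbb P(|\operatorname{tr}w|\geq x)$ by $\exp(-cx^2N^2/\ell^2)$. The gain in Theorem 1.2 comes from the following improvement.

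**Theorem 1.3.** *For every $x>0$ we have*
$$\limsup_{N\to\infty}\frac1{N^2}\log\mathbb P\big(|\operatorname{tr}w|\geq x\big)\leq-\frac{x^2}{4\,\ell^{3/2}}.$$

To prove this we weight Haar measure by $\exp(\lambda N\operatorname{Re}\operatorname{Tr}w)$. The loop equations of Haar measure are then perturbed by a matrix of *operator* norm at most $\kappa=2\lambda\ell$. Consequently each letter of $w$ moves a vector into a new direction, up to an angle of about $\kappa$. An ordering of $F$ shows that these $\ell$ errors add in squares, so that $|\operatorname{tr}w|\leq\kappa\sqrt\ell$ in the limit.

### 1.4 Earlier work

For finite simple groups the probabilistic Waring problem was solved in [LST]. For compact Lie groups, a bound $|\mathbb E\chi(w)|\leq\chi(1)^{1-\epsilon(w)}$ was conjectured in [AG] and proved there in bounded rank. Characters of unitary groups of small and of large degree were treated in [AGL]. The conjecture was proved in [AGKL], with $\epsilon(w)\geq c\ell^{-2}$ in large rank.

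Several of our tools have precedents. Loop equations for unitary matrix models are developed in [CGM], and our perturbing matrix is a conjugate variable in the sense of Voiculescu [V]. The angles in section 2 are the extension parameters of [BT], and the ratio of Gram determinants used there underlies Austin's annealed entropy [Au]. Our use of an ordering is a Hilbert space analogue of the cycle counts in [HW] and [LW].

Section 4 is a form of the trajectory method of [LST] and [AGL], with attention to the dependence on $\ell$. The idea of estimating a character through its diagonal hooks, used in section 5, is from [AGKL]. We prove the version we need, and we quote [AGKL] only for characters of degree at most $\exp(N^{3/2})$.

### 1.5 Organization of the paper

Section 2 concerns only traces on free groups. It is applied in section 3 to prove Theorem 1.3. In section 4 we bound the probability that many eigenvalues of $w$ are very close together. Section 5 derives pointwise bounds from the Weyl character formula. These results are combined in section 6.

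## 2. Traces on free groups

A *trace* on $F$ is a positive definite class function $\varphi$ with $\varphi(1)=1$. We extend it linearly to $\mathbb C[F]$ and set
$$\langle a,b\rangle=\varphi(b^*a)=\varphi(ab^*).$$
Left multiplication by elements of $F$ preserves this form. For a finite set $A\subset F$, let $\Gamma(A)$ be its Gram determinant, and let $d(p,A)$ be the distance from $p$ to the span of $A$.

A *letter* is a generator or the inverse of one. Write $w=t_\ell\cdots t_1$ as a reduced product of letters and set
$$p_0=1,\qquad p_j=t_jp_{j-1},\qquad V_j=\{p_0,\dots,p_j\},\qquad V=V_\ell.$$

For a letter $t$, let $\partial_t:\mathbb C[F]\to\mathbb C[F]\otimes\mathbb C[F]$ be the derivation which sends $t$ to $1\otimes t$ and kills the letters other than $t^{\pm1}$. Here $a(b\otimes b')a'=ab\otimes b'a'$, so that $\partial_t(t^{-1})=-t^{-1}\otimes1$.

**Proposition 2.1.** *Suppose that for every letter $t$ and all $a,b$ in the span of $V$ we have*
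$$|(\varphi\otimes\varphi)\,\partial_t(ab^*)|\leq\kappa\,\|a\|\,\|b\|.\tag{1}$$
*Then $|\varphi(w)|\leq\kappa\sqrt\ell$.*

We may assume $\kappa<1$. For each generator $s$, set $A_s=\{q\in V:\ sq\in V\}$. The pairs $\{q,sq\}$ with $q\in A_s$, as $s$ varies, are exactly the $\ell$ edges $\{p_{j-1},p_j\}$. We compare $\Gamma(V)$ with $\prod_s\Gamma(A_s)$ in two ways.

### 2.1 Gram determinants along the word

**Lemma 2.2.** *We have $\Gamma(V)>0$ and $\Gamma(V)\geq(1-\kappa^2)^\ell\prod_s\Gamma(A_s)$.*

**Proof.** Fix $j\geq1$, let $t=t_j$, and set $I_j=\{q\in V_{j-1}:\ tq\in V_{j-1}\}$. Note that $p_{j-1}\notin I_j$.

Let $a$ be $p_j$ minus its orthogonal projection on the span of $tI_j$. Then $\|a\|=d(p_{j-1},I_j)$, and $a=t\eta$ with $\eta$ in the span of $V_{j-1}$. Let $b$ be any vector in the span of $V_{j-1}$ which is orthogonal to $tI_j$. We claim that
$$(\varphi\otimes\varphi)\,\partial_t(ab^*)=\langle a,b\rangle.\tag{2}$$

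Indeed, for $k\leq j-1$ we have
$$\partial_tp_k=\sum\pm\,p_kq^{-1}\otimes q,\qquad \partial_t(p_k^{-1})=\sum\mp\,q^{-1}\otimes qp_k^{-1}.$$
In these sums $q$ runs over the $p_i$ with $t_i=t$ and the $p_{i-1}$ with $t_i=t^{-1}$, for $i\leq k$. All such $q$ lie in $tI_j$. Now
$$\partial_t(ab^*)=1\otimes ab^*+t\,(\partial_t\eta)\,b^*+a\,\partial_t(b^*).$$
Apply $\varphi\otimes\varphi$. Each term coming from the second summand has a factor $\langle q,b\rangle=0$, and each term coming from the third has a factor $\langle a,q\rangle=0$. This proves (2).

By (1) and (2), the projection of $a$ on the span of $V_{j-1}$ has norm at most $\kappa\|a\|$. Hence
$$d(p_j,V_{j-1})^2\geq(1-\kappa^2)\,d(p_{j-1},I_j)^2.\tag{3}$$
Since $I_j\subset V_{j-2}$, it follows by induction that all these distances are positive.

The product over $j$ of the left sides of (3) is $\Gamma(V)$. List each $A_s$ in the order in which its edges are traversed. If $t_j=s$, then $p_{j-1}\in A_s$ and its predecessors form the set $I_j$. If $t_j=s^{-1}$, then $p_j=t_jp_{j-1}\in A_s$ and its predecessors form the set $t_jI_j$. Thus $\prod_jd(p_{j-1},I_j)^2=\prod_s\Gamma(A_s)$. ∎

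### 2.2 Gram determinants along an ordering

Choose a total order on $F$ which is invariant under left multiplication, for example the Magnus order. Set
$$e(q)=d\big(q,\{q'\in V:\ q'<q\}\big)^2\quad(q\in V),$$
$$e_s(q)=d\big(q,\{q'\in A_s:\ q'<q\}\big)^2\quad(q\in A_s).$$
Then $\Gamma(V)=\prod e(q)$ and $\Gamma(A_s)=\prod e_s(q)$.

Since $A_s\subset V$, we have $e_s(q)\geq e(q)$. Multiplication by $s$ preserves both order and distance and maps $A_s$ into $V$, so we also have $e_s(q)\geq e(sq)$. Thus the factor attached to an edge is at least the factor attached to either of its ends.

Assign to each edge $\{p_{j-1},p_j\}$ the end $p_j$. This gives $\prod_s\Gamma(A_s)\geq\Gamma(V)/e(1)$. Assigning the end $p_{j-1}$ instead gives $\prod_s\Gamma(A_s)\geq\Gamma(V)/e(w)$. By Lemma 2.2, both $e(1)$ and $e(w)$ are at least $(1-\kappa^2)^\ell$.

On the other hand, the larger of the two elements $1,w$ has $e\leq1-|\varphi(w)|^2$. Therefore
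$$|\varphi(w)|^2\leq1-(1-\kappa^2)^\ell\leq\kappa^2\ell,$$
and Proposition 2.1 is proved. ∎

## 3. Large values of the trace

In this section and the next we replace $\mathrm{Spin}_N$ by $\mathrm{SO}_N$, so that $G\subset\mathrm U_N$.

Fix $\lambda\geq0$ and a complex number $\omega$ of modulus one. Let $\mathbb P_\lambda$ be the probability measure on tuples $(U_s)$ of elements of $G$ whose Haar density is proportional to $e^H$, where
$$H=\lambda N\operatorname{Re}(\omega\operatorname{Tr}w).$$

### 3.1 The loop equation

Let $\{X_i\}$ be an orthonormal basis of the Lie algebra $\mathfrak g$ for the form $\operatorname{Re}\operatorname{Tr}(X^*Y)$, and let $\pi$ be the orthogonal projection of $M_N(\mathbb C)$ on $\mathfrak g$. Put $\nu=1$ for $\mathrm{SU}_N$ and $\nu=1/2$ otherwise. For every matrix $A$ we have, in operator norm,
$$\Big\|\sum_iX_iAX_i+\nu\operatorname{Tr}(A)\,I\Big\|\leq\|A\|,\qquad\|\pi(A)\|\leq2\nu\|A\|.\tag{4}$$
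Indeed, the matrix on the left is $A/N$ for $\mathrm{SU}_N$, and is half the orthogonal or symplectic transpose of $A$ in the other cases. The map $\pi$ is an average of isometries, followed for $\mathrm{SU}_N$ by removal of the trace.

For a letter $t$, write $\partial_tw=\sum\pm\,w'\otimes w''$. There are at most $\ell$ terms. Set
$$B_t=\omega\sum\pm\,w''w',\qquad\xi_t=-\frac\lambda\nu\,\pi(B_t).$$
By (4) we have
$$\|\xi_t\|\leq2\lambda\ell.\tag{5}$$

**Lemma 3.1.** *Fix $u\in F$ and a letter $t$, and let $z=(\operatorname{tr}\otimes\operatorname{tr})\partial_tu-\operatorname{tr}(\xi_tu)$. Then $\mathbb E_\lambda|z|^2=O(1/N)$.*

**Proof.** Implied constants may depend on $u,w,\lambda$. Let $D_i$ be differentiation along $U_t\mapsto\exp(\epsilon X_i)U_t$. If $\partial_tu=\sum\pm\,u'\otimes u''$, then $D_iu=\sum\pm\,u'X_iu''$.

Let $f_i=\operatorname{Tr}(X_iu)$. From (4) we get
$$\sum_iD_if_i=-\nu N^2(\operatorname{tr}\otimes\operatorname{tr})\partial_tu+O(N).$$
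Also $D_iH=\lambda N\operatorname{Re}\operatorname{Tr}(X_iB_t)$ and $\sum_iX_i\operatorname{Re}\operatorname{Tr}(X_iB_t)=-\pi(B_t)$. It follows that
$$\sum_i(D_if_i+f_iD_iH)=-\nu N^2z+O(N).$$
Multiply by the bounded function $\bar z$ and integrate by parts. This gives
$$\nu N^2\,\mathbb E_\lambda|z|^2=\mathbb E_\lambda\sum_if_i\,D_i\bar z+O(N).$$
By Bessel's inequality, $\sum|f_i|^2\leq N$. The function $z$ is $O(N^{-1/2})$-Lipschitz in the Hilbert–Schmidt metric, so $\sum|D_iz|^2=O(1/N)$. The right side is therefore $O(N)$. ∎

### 3.2 Proof of Theorem 1.3

We first show that for every $\eta>0$,
$$\mathbb P_\lambda\big(|\operatorname{tr}w|\geq2\lambda\ell^{3/2}+\eta\big)\longrightarrow0.\tag{6}$$

Suppose not. By Lemma 3.1 we can choose, for a sequence $N\to\infty$, tuples in this event along which $z\to0$ for each of the finitely many pairs $(t,u)$ with $u\in VV^{-1}$. After passing to a subsequence, the functions $u\mapsto\operatorname{tr}u$ converge pointwise to a trace $\varphi$ on $F$.

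By (5) we have $|\operatorname{tr}(\xi_tab^*)|^2\leq(2\lambda\ell)^2\operatorname{tr}(a^*a)\operatorname{tr}(b^*b)$. Hence $\varphi$ satisfies (1) with $\kappa=2\lambda\ell$. But $|\varphi(w)|\geq\kappa\sqrt\ell+\eta$, contradicting Proposition 2.1. This proves (6).

It follows from (6) and bounded convergence that
$$\frac1{N^2}\log\mathbb E\,e^{H}=\int_0^\lambda\mathbb E_{\lambda'}\operatorname{Re}(\omega\operatorname{tr}w)\,d\lambda'\leq\lambda^2\ell^{3/2}+o(1).$$
Markov's inequality with $\lambda=x/(2\ell^{3/2})$ now gives
$$\limsup_{N\to\infty}\frac1{N^2}\log\mathbb P\big(\operatorname{Re}(\omega\operatorname{tr}w)\geq x\big)\leq-\frac{x^2}{4\ell^{3/2}}.$$
If $|\operatorname{tr}w|\geq x$, then $\operatorname{Re}(\omega\operatorname{tr}w)\geq x\cos(\pi/k)$ for some $k$-th root of unity $\omega$. A union bound over these roots, followed by $k\to\infty$, proves the theorem. ∎

## 4. Clusters of eigenvalues

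The group $G$ acts on $\mathbb F^d$, where $(\mathbb F,d)$ is $(\mathbb R,N)$, $(\mathbb C,N)$ or $(\mathbb H,N/2)$. Let $\beta=\dim_{\mathbb R}\mathbb F$. In this section spans and dimensions are taken over $\mathbb F$.

The squared distance from a uniform unit vector in $\mathbb F^d$ to a fixed subspace of dimension $k$ has law $\mathrm{Beta}(\beta(d-k)/2,\ \beta k/2)$. We interpret $\mathrm{Beta}(a,0)$ as the constant $1$.

### 4.1 Trajectories

Let $u=t_h\cdots t_1$ be a nontrivial reduced word. Let $v_1,\dots,v_m$ be uniform unit vectors, independent of each other and of the $U_s$. We list the vectors $v_1,\ t_1v_1,\ \dots,\ uv_1$, then $v_2,\ \dots,\ uv_2$, and so on. There are $M=m(h+1)$ in all, and we assume $M\leq d-2$. Let $y_i$ be the distance from $uv_i$ to the span of the vectors listed before it.

**Lemma 4.1.** *We have $y_i^2\geq\prod_{j=1}^hB_{ij}$, where $B_{ij}$ is determined by the list up to $t_j\cdots t_1v_i$. Given the earlier vectors, $B_{ij}$ has law $\mathrm{Beta}(a,b)$ with*
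$$a\geq\beta(d-M)/2,\qquad b\leq\beta M/2,\qquad a+b\leq\beta d/2.$$

**Proof.** Consider a step $x\mapsto U_tx$. Let $I$ be the span of the vectors on which the preceding steps have revealed $U_t$. Since $u$ is reduced, these vectors are all listed before $x$. Let $K\supset U_tI$ be the span of the list up to and including $x$.

Given the past, $U_tx$ is congruent modulo $U_tI$ to $\operatorname{dist}(x,I)\,Y$, where $Y$ is a uniform unit vector in $(U_tI)^\perp$. Hence
$$\operatorname{dist}(U_tx,K)=\operatorname{dist}(x,I)\operatorname{dist}(Y,K).$$
The first factor is at least the distance from $x$ to the span of its predecessors. Take $B_{ij}=\operatorname{dist}(Y,K)^2$ and induct along the trajectory.

This induction begins with the distance from $v_i$ to the span of its predecessors. For $i=1$ that distance is $1$. For $i>1$ its square is one more Beta variable with parameters as stated. **We denote this variable by $B_{i0}$, set $B_{10}=1$, and understand the product in the lemma to include it.** Thus there are $M$ factors in all. ∎

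Take $m=1$. Since $\operatorname{tr}u$ is the average of $\langle uv_1,v_1\rangle$ over $v_1$, we get
$$\mathbb E|\operatorname{tr}u|^2\leq\mathbb E(1-y_1^2)\leq\sum_j\mathbb E(1-B_{1j})\leq\frac{hM}{d-M}.$$
So $\mathbb E\operatorname{Tr}u=O(h\sqrt N)$ for large $N$.

A real function on a product of copies of $G$ which is $A$-Lipschitz in the Hilbert–Schmidt metric exceeds its mean by $x$ with probability at most $\exp(-cNx^2/A^2)$; see [Me, Theorem 5.17]. Since $\operatorname{Tr}u$ is $h\sqrt N$-Lipschitz, we have for large $N$
$$\mathbb P(|\operatorname{Tr}u|\geq x)\leq4\exp(-cx^2/h^2)\qquad\text{for all }x\geq N^{2/3}.\tag{7}$$

### 4.2 Narrow clusters

We say $g$ has an *$(\varepsilon,\delta)$-cluster* if some disc of radius $\delta$ contains at least $\varepsilon N$ of its eigenvalues.

**Proposition 4.2.** *Given $0<\varepsilon<1/2$, there are $c_\varepsilon,R_\varepsilon>0$ such that for $N$ large in terms of $w$ and $\varepsilon$, and for all $R\geq R_\varepsilon$,*
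$$\mathbb P\big(w\text{ has an }(\varepsilon,e^{-R})\text{-cluster}\big)\leq\exp\Big(-c_\varepsilon N^2\min\Big\{\frac{R^2}{\ell^2},\frac R\ell\Big\}\Big).$$

**Proof.** We may assume $w$ is cyclically reduced. Apply Lemma 4.1 to $u=w^2$, with $M=m(2\ell+1)\leq\varepsilon d/4$. Set
$$\theta=\beta(1-\varepsilon/2)d,\qquad Z=\prod_{i=1}^m y_i^{-\theta},\qquad\delta=e^{-R}.$$

Each Beta variable $B$ in the lemma has $a-\theta/2\geq\beta\varepsilon d/8$. From $\log(x-1)\leq\Gamma'(x)/\Gamma(x)\leq\log x$ we get, conditionally on the past,
$$\mathbb E\,B^{-\theta/2}=\frac{\Gamma(a+b)\,\Gamma(a-\theta/2)}{\Gamma(a)\,\Gamma(a+b-\theta/2)}\leq\Big(\frac{a+b}{a-\theta/2-1}\Big)^b\leq(8/\varepsilon)^{\beta M/2}.$$
Hence $\mathbb EZ\leq(8/\varepsilon)^{\beta M^2/2}$.

Now fix the $U_s$ so that $w$ has an $(\varepsilon,\delta)$-cluster, and let $z$ be an eigenvalue in it. The operator $A=w^2-2\operatorname{Re}(z)w+1$ is $\mathbb F$-linear and has norm at most $4$. It has norm at most $4\delta$ on a subspace $E$ of dimension $\lceil\varepsilon d\rceil$.

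If $v_i$ is within $\delta$ of $E$, then $y_i\leq\|Av_i\|\leq8\delta$. This event has probability at least $\delta^{\beta(1-\varepsilon)d}$, because $\mathbb P(\mathrm{Beta}(a,b)\leq x)\geq x^a$ for $b\geq1$. So the mean of $Z$ over the $v_i$ is at least
$$(\delta^{-\varepsilon/2}/8)^{\beta dm}\geq\exp(\beta\varepsilon Rdm/4),$$
provided $R_\varepsilon$ is large enough.

Comparing the two bounds, and using $M\leq3m\ell$, we find that a cluster has probability at most
$$\exp\big(5\beta m^2\ell^2\log(8/\varepsilon)-\beta\varepsilon Rdm/4\big).$$
Take $m=\lfloor c'd\min\{R/\ell^2,1/\ell\}\rfloor$ with $c'$ small in terms of $\varepsilon$. ∎

## 5. The Weyl character formula and diagonal hooks

This section contains no words and no probability. For a unitary matrix $g$ of size at most $N$, and for $0<r<1$ and $a\geq0$, set
$$\Lambda_g(r)=\max_{|u|=r}\big|\log|\det(1-ug)|\big|,\qquad K_g(a)=\inf_r\big[a\log(1/r)+\Lambda_g(r)\big].$$
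The function $K_g$ is nonnegative and nondecreasing, and $K_g(2a)\leq2K_g(a)$. We also have
$$\Lambda_g(r)\leq\sum_{j\geq1}\frac{r^j}{j}\,|\operatorname{Tr}g^j|.\tag{8}$$

### 5.1 Alternants

Let $z_1,\dots,z_N$ be the eigenvalues of $g\in\mathrm U_N$. For a set $T$ of $N$ integers, let $A_T=\det(z_i^x)_{x\in T}$. Let $S$ be a set of $N$ consecutive integers, and let $d_S(x)$ be the distance from $x$ to the nearer endpoint of $S$.

**Lemma 5.1.** *We have*
$$\log|A_T/A_S|\leq2N\log(N+1)+\sum_{x\in T\triangle S}K_g(d_S(x)).$$

**Proof.** We may take $S=\{0,\dots,N-1\}$. Write $z^x\equiv\sum_{y\in S}c(x,y)z^y$ modulo the characteristic polynomial of $g$. Up to sign, $A_T/A_S$ is the minor of $(c(x,y))$ with $x\in T\setminus S$ and $y\in S\setminus T$. So it suffices to show that
$$|c(x,y)|\leq(N+1)\exp\big(K_g(d_S(x))+K_g(d_S(y))\big).$$

Replacing $z$ by $z^{-1}$ if necessary, we may assume $x=N-1+a$ with $a\geq1$. Write $y=N-1-b$. Let $e_i$ and $h_i$ be the elementary and complete symmetric functions of the eigenvalues. Long division gives
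$$c(x,y)=-\sum_{i>b}(-1)^ie_ih_{a+b-i}=\sum_{i\leq b}(-1)^ie_ih_{a+b-i}.$$
Cauchy's inequalities give $|h_i|\leq r^{-i}e^{\Lambda_g(r)}$ and $|e_i|\leq s^{-i}e^{\Lambda_g(s)}$ for all $r,s\in(0,1)$.

Use the first sum if $s>r$ and the second if $s\leq r$. Every term is then at most $r^{-a}s^{-b}e^{\Lambda_g(r)+\Lambda_g(s)}$. Since $|e_i|=|e_{N-i}|$, every term of the first sum is also at most $r^{-a}s^{-y}e^{\Lambda_g(r)+\Lambda_g(s)}$. As $d_S(x)=a$ and $d_S(y)=\min\{b,y\}$, the claim follows. ∎

By translation, the lemma also applies to exponents in $\mathbb Z+\frac12$.

### 5.2 Characters

Let $n=\lfloor N/2\rfloor$, and let $\chi$ be an irreducible character of $G$ with highest weight $(\lambda_i)$. We attach to $\chi$ one or two partitions, each with at most $n$ rows.

- For $\mathrm{SU}_N$, normalize so that $\lambda_{n+1}=0$, and take $(\lambda_1,\dots,\lambda_n)$ and $(-\lambda_N,\dots,-\lambda_{N-n+1})$.
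- For the other groups, take the single partition with parts $\lfloor|\lambda_i|\rfloor$.

If a partition $\alpha$ has Durfee square of side $q$ and transpose $\alpha'$, its *arms* and *legs* are
$$a_i=\alpha_i-i+1,\qquad b_i=\alpha'_i-i+1\qquad(1\le i\leq q).$$
Let $\mathcal A$ be the list of all arms and legs of the partitions attached to $\chi$. Then $|\mathcal A|\leq2N$. For $\mathrm{Spin}_{2n+1}$ we discard the forced eigenvalue $1$ when forming $\Lambda_g$ and $K_g$.

**Lemma 5.2.** *We have $\displaystyle\log|\chi(g)|\leq CN\log N+2\sum_{a\in\mathcal A}K_g(a)$.*

**Proof.** For $\mathrm{SU}_N$ we have $\chi=A_T/A_S$ with $T=\{\lambda_i+N-i\}$ and $S=\{0,\dots,N-1\}$. The elements of $T\triangle S$ lie at distances $a_i$ and $b_i-1$ from an endpoint of $S$, so Lemma 5.1 applies directly.

For the other groups, let the eigenvalues be $z_1^{\pm1},\dots,z_n^{\pm1}$. For $(\iota,e)$ equal to $(+,0)$, $(\pm,\frac12)$ or $(-,1)$, set
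$$W^{\iota,e}_\alpha=\det\big(z_i^{\mu_j}+\iota z_i^{-\mu_j}\big),\qquad\mu_j=\alpha_j+n-j+e,\qquad Q^{\iota,e}_\alpha=W^{\iota,e}_\alpha/W^{\iota,e}_0.$$
The four denominators are $\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})$ multiplied respectively by
$$2,\qquad\prod_i(z_i^{1/2}\pm z_i^{-1/2}),\qquad\prod_i(z_i-z_i^{-1}).$$
By Weyl's formula, $\chi$ is therefore a sum of at most two terms $\vartheta\,Q_\alpha^{\iota,e}$ with $|\vartheta|\leq2^n$. Here $\alpha$ is the partition attached to $\chi$ or, in one case for $\mathrm{SO}_{2n}$, that partition with its first column removed. Removing a column only decreases the arms and legs.

Multiply the numerator and denominator of $Q_\alpha^{\iota,e}$ by $W_0^{-\iota,1-e}$. The new denominator is, in modulus, at least the Vandermonde determinant of the $2n$ eigenvalues. The new numerator is $\pm2^{-n}$ times the determinant of the $2n$ column functions involved, evaluated at the $2n$ points $z_i^{\pm1}$. Expanding its columns gives at most $4^n$ alternants $A_T$.

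Consider one with distinct exponents. If $e=\frac12$, let $S=\{\frac12-n,\dots,n-\frac12\}$. Otherwise let $S$ be $\{1-n,\dots,n\}$ or its negative, chosen to contain an element $\pm n$ of $T$ if there is one. The elements of $T\setminus S$ have absolute values $n-1+e+a_i$, and those of $S\setminus T$ have absolute values $n+e-b_i$. Their distances $d_S$ are at most $2a_i$ and $b_i$ respectively. Now apply Lemma 5.1. ∎

### 5.3 Dimensions

Set $L=\log\chi(1)$, and define the increasing function
$$\Phi(a)=\begin{cases}a\log(eN/a)&a\leq N,\\ N\log(ea/N)&a\geq N.\end{cases}$$

**Lemma 5.3.** *For large $N$ we have $\sum_{a\in\mathcal A}\Phi(a)\leq CL$ and $|\mathcal A|\leq C\sqrt L$.*

**Proof.** Fix one of the partitions $\alpha$. Every factor in the Weyl dimension formula is at least $1$, so we may retain any subset of the positive roots. This gives
$$L\geq\sum_{i<j\leq n}\log\Big(1+\frac{\alpha_i-\alpha_j}{j-i}\Big),\qquad L\geq cN\sum_i\log\Big(1+\frac{\alpha_i}N\Big).\tag{9}$$
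The second inequality uses the roots joining the two halves of the coordinates for $\mathrm{SU}_N$, and the roots $e_i+e_j$ for the other groups.

The second inequality implies that $q^2$ and $\sum b_i$ are at most $\sum_j\min\{\alpha_j,N\}\leq CL$. In particular $|\mathcal A|\leq C\sqrt L$. It also shows that the arms and legs of size at least $N/100$ contribute at most $CL$ to $\sum\Phi(a)$. If $q\geq N/100$, the others contribute at most $N^2\leq CL$. So we assume $q<N/100$.

The boxes in row $i$ with hook length at most $j-i$ number at most $\min\{\alpha_i-\alpha_j,\ j-i\}$. Indeed, they have distinct hook lengths and lie to the right of row $j$. Since $\log(1+x/y)\geq\min\{x,y\}/(2y)$, the first inequality in (9) gives
$$2L\geq\sum_{\text{boxes}}\ \sum_{y=h}^{n-i}\frac1y,$$
where $i$ is the row of the box and $h$ is its hook length. Hence
$$\sum_{\text{boxes with }i,h\leq N/10}\log(eN/h)\leq CL.\tag{10}$$

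Suppose $2q\leq a_i\leq N/100$. Then row $i$ has at least $a_i/2$ boxes outside the Durfee square, all of hook length at most $a_i$. They contribute at least $\Phi(a_i)/2$ to (10). The same holds for legs. So all arms and legs of size at least $2q$ together contribute at most $CL$ to $\sum\Phi(a)$.

The remaining ones contribute at most $2q\,\Phi(2q)$. If at least $q/2$ arms, or at least $q/2$ legs, have size at least $2q$, this is at most four times a sum already bounded. Otherwise more than $q^2/4$ boxes of the Durfee square have hook length $a_i+b_j-1<4q$, and (10) gives $q\,\Phi(2q)\leq CL$. ∎

### 5.4 Characters of large degree

**Proposition 5.4.** *There are positive absolute constants $\varepsilon<1/2$, $\sigma_0<1$ and $J$ with the following property. Let $N$ be large, let $L=DN^2\geq N^{3/2}$, and set $\sigma=\min\{\sigma_0,\varepsilon\sqrt D\}$. Then $|\chi(g)|\leq\chi(1)^{1/2}$ under either of these hypotheses:*

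(a) *$|\operatorname{tr}g^j|\leq\sigma^{1-\varepsilon}$ for $1\leq j\leq J$;*

(b) *$D\geq1/\varepsilon$, and $g$ has no $(\varepsilon,e^{-\varepsilon D})$-cluster.*

**Proof.** By Lemma 5.2 it suffices to show that $\sum_{\mathcal A}K_g(a)\leq C\varepsilon L$ with $C$ independent of $\varepsilon$, and then to fix $\varepsilon$ small.

Suppose $g$ has no $(\varepsilon,\delta)$-cluster, where $\delta\leq1$. Then
$$\Lambda_g(r)\leq N\log(2/\delta)+\varepsilon N\log\frac1{1-r}.$$
For $a\geq N$ take $r=1-N/(2a)$, and for $a<N$ use $K_g(a)\leq K_g(N)$. We get
$$K_g(a)\leq\varepsilon\Phi(a)+N\log(16/\delta)\qquad\text{for all }a.\tag{11}$$
In case (b), sum (11) over $\mathcal A$ with $\delta=e^{-\varepsilon D}$. Lemma 5.3 and $|\mathcal A|\leq2N$ give the required bound.

In case (a) we show that
$$K_g(a)\leq6\varepsilon\Phi(a)+4\sigma N.\tag{12}$$
This suffices, since $|\mathcal A|\,\sigma N\leq C\sqrt L\cdot\varepsilon\sqrt L$. After discarding an eigenvalue if necessary, we still have $|\operatorname{Tr}g^j|\leq2\sigma^{1-\varepsilon}N$ for $j\leq J$.

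Let $\eta=e^{-1/\varepsilon}$ and assume $J\geq1/\varepsilon$. For $a\leq\eta N$ take $r=(a/N)^\varepsilon\leq1/2$. By (8),
$$\Lambda_g(r)\leq4(\sigma N)^{1-\varepsilon}a^\varepsilon+Nr^J\leq4\sigma N+5a.$$
In this range $a\leq\varepsilon\Phi(a)$, so (12) follows.

For $a>\eta N$ we use equidistribution. Choose $A\geq1$ with $\varepsilon\log A\geq\log(16/\varepsilon)$, and then $r_0<1$ with $A\log(1/r_0)\leq\varepsilon\eta$. If $J$ is large and $\sigma_0$ is small in terms of $\varepsilon$, the eigenvalue distribution of $g$ is as close as we please to the uniform one, in the weak topology. We can thus ensure that $g$ has no $(\varepsilon,\varepsilon)$-cluster and that $\Lambda_g(r_0)\leq\varepsilon\eta N$.

For $a\geq AN$, inequality (11) then gives $K_g(a)\leq2\varepsilon\Phi(a)$. For $\eta N<a<AN$, the choice $r=r_0$ gives $K_g(a)\leq2\varepsilon\eta N\leq2\varepsilon\Phi(a)$. ∎

### 5.5 Characters of small degree

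Here we use [AGKL, Theorem 1.3(2)]. It states that for large $N$, every irreducible character $\psi$ of $\mathrm{SU}_N$, $\mathrm{Sp}_N$ or $\mathrm{SO}_N$ satisfies
$$|\psi(g)|\leq\psi(1)^{1-c\log(N/y)/\log N},\qquad y=\max\{1,|\operatorname{Tr}g|\}.\tag{13}$$

**Lemma 5.5.** *There is an absolute constant $J'$ with the following property. If $N$ is large and $|\operatorname{Tr}g^j|\leq N^{7/8}$ for $1\le j\leq J'$, then $|\chi(g)|\leq\chi(1)^{1-c}$.*

**Proof.** By (13), only spin characters remain. For these $L\geq(n-1)\log2$. In the notation of Lemma 5.2, each term $\vartheta Q$ of $\chi$ has $|\vartheta|^2\leq|\det(1\pm g)|$, with the forced eigenvalue discarded. Since $|1-u|\leq|1-ru|/r$ for $|u|=1$, we get $\log|\vartheta|\leq K_g(N)$. By (8) this is an arbitrarily small multiple of $N$, hence of $L$, once $J'$ and $N$ are large.

If $N$ is odd, then $Q$ is a value of the character $\psi$ of $\mathrm{Sp}_{2n}$ with highest weight $\alpha$, and $\chi(1)=2^n\psi(1)$.

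If $N$ is even, then $\pm Q$ is the value of the character $\psi$ of $\mathrm{SO}_{2n+1}$ with highest weight $\alpha$, at the eigenvalues $1,z_i^{\pm1}$ or $1,-z_i^{\pm1}$. With $\rho_i=n-i+\frac12$, the dimension formula gives, for $0<\eta<1$,
$$\frac{2^{n-1}\psi(1)}{\chi(1)}=\prod_i\Big(1+\frac{\alpha_i}{\rho_i}\Big)\leq\prod_i\Big(1+\frac{\eta N}{\rho_i}\Big)\prod_i\Big(1+\frac{\alpha_i}N\Big)^{1/\eta}.$$
For a small absolute $\eta$, the first product on the right is at most $2^{n-1}$. The second is at most $e^{CL/N}$, by (9).

In both cases $\psi(1)\leq\chi(1)^{1+C/N}$, and (13) applies to $\psi$ with $y\leq N^{7/8}+1$. The lemma follows. ∎

## 6. Fourier coefficients and mixing

### 6.1 Proof of Theorem 1.2

Let $\chi$ be nontrivial, so that $L\geq\log N$ for large $N$. It suffices to show that $|\chi(w)|\leq\chi(1)^{1-c}$ outside an event of probability $Ce^{-c\gamma L}$. Constant factors are then absorbed for large $N$. Note that $w^j$ is a nontrivial word of length at most $j\ell$.

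If $L\leq N^{3/2}$, we use Lemma 5.5. By (7), its hypothesis fails with probability at most $C\exp(-cN^{7/4}/\ell^2)$. This is less than $e^{-L}$ for large $N$.

From now on assume $L\geq N^{3/2}$, and take $\varepsilon$ and $\sigma$ from Proposition 5.4. We have $\sigma^2\geq c\min\{1,D\}$ and $\sigma N\geq cN^{3/4}$.

*Suppose $D\leq\ell^{-2/\varepsilon}$.* Then $\sigma^{-2\varepsilon}\geq\ell^2$. By (7), hypothesis (a) fails with probability at most
$$C\exp(-c\sigma^{2-2\varepsilon}N^2/\ell^2)\leq Ce^{-cL}.$$

*Suppose $D\geq\ell^{-2/\varepsilon}$.* Then $\sigma$ is bounded below in terms of $\ell$. Rounding $\sigma$ down to a power of $2$, we need only apply Theorem 1.3 to the words $w,\dots,w^J$ and finitely many values of $x$. Hence for large $N$, uniformly in $\chi$, hypothesis (a) fails with probability at most
$$C\exp(-c\sigma^2N^2\ell^{-3/2})\leq C\exp\big(-cL\,\ell^{-3/2}\min\{1,1/D\}\big).$$
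This proves the theorem for $D\leq\ell^{1/4}$. It also covers $\ell^{1/4}\leq D\leq D_1$ for any absolute constant $D_1$, because $\ell$ is bounded in that case.

*Suppose $D\geq D_1=\max\{1,R_\varepsilon\}/\varepsilon$.* By Proposition 4.2 with $R=\varepsilon D$, hypothesis (b) fails with probability at most
$$\exp\big(-cL\min\{D/\ell^2,\ 1/\ell\}\big).$$
This gives the last two values of $\gamma$. ∎

### 6.2 Proof of Theorem 1.1

The Fourier series of $\mu_w^{*k}$ is
$$\sum_\chi\chi(1)\Big(\frac{\overline{\mathbb E\chi(w)}}{\chi(1)}\Big)^k\chi.$$
If $k\geq C\ell^{7/4}$, Theorem 1.2 shows that the term indexed by $\chi$ has supremum at most $\chi(1)^{-2}$.

By [GLM], a compact simple Lie group has at most $x$ irreducible characters of degree at most $x$. For large $N$ the nontrivial ones have degree at least $N$. Therefore the series converges uniformly, and its sum differs from $1$ by at most $\sum_{\chi\neq1}\chi(1)^{-2}\leq C/N$. ∎

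**Remark.** The exponent $7/4$ arises only near $D=\ell^{1/4}$, where the bounds from Theorem 1.3 and Proposition 4.2 meet. A linear mixing time would follow from $\gamma\geq1/\ell$ in the window $\ell^{-C}<D<\ell$. We leave this open.
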